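\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\N}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\sn}{\mathsf n}
\newcommand{\sq}{\mathsf q}
\newcommand{\sr}{\mathsf r}
\newcommand{\sk}{\mathsf k}
\newcommand{\pr}{\mathsf p}
\newcommand{\sy}{\mathsf y}
\newcommand{\sm}{\mathsf m}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
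\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Boundary values and Weyl laws for repulsive operators]{Boundary values at infinity and Weyl laws for repulsive Schr\"odinger operators in the limit circle case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study second order long-range perturbations of $-\Delta-\jap x^{2\alpha}$ on $\R^n$ with $\alpha>1$. For every complex $z$, a boundary value at infinity identifies the space of all $L^2$-eigenfunctions with eigenvalue $z$ with the Sobolev space of order $-\frac{\alpha-1}{2(\alpha+1)}$ on the sphere. As a consequence, we describe all self-adjoint extensions by boundary conditions and determine those with discrete spectrum, which answers questions of Taira. For $n\ge2$, a natural extension obeys a Weyl law with exponent $(n-1)\frac{\alpha+1}{\alpha-1}$, and no extension obeys one with a smaller constant.
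\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the operator
\[
P=-\Delta-\jap x^{2\alpha}+\Op(V),\qquad \alpha>1,
\]
on $\R^n$, where $\jap x=(1+|x|^2)^{1/2}$ and $\Op$ is the Weyl quantization. We write $f\in S^m$ if $f$ is smooth and $\pa^\gamma f=O(\jap x^{m-|\gamma|})$ for all $\gamma$. Our only hypotheses are those of Taira \cite{T}.

\begin{ass}
$V=\sum a_{jk}(x)\xi_j\xi_k+\sum b_j(x)\xi_j+c(x)$ has real coefficients $a_{jk}=a_{kj}\in S^{-\mu}$, $b_j\in S^{\alpha-\mu}$, $c\in S^{2\alpha-\mu}$ for some $\mu>0$.
\end{ass}
\begin{ass}
$P$ is elliptic: $|\xi|^2+\sum a_{jk}(x)\xi_j\xi_k\neq0$ for $\xi\ne0$.
\end{ass}

Classical particles reach infinity in finite time, and $P$ is not essentially self-adjoint on $C_c^\infty$. Let $P_{\min}$ be the closure of $P|_{C_c^\infty}$ and $D_{\min}$ its domain, and set
\[
D_{\max}=\{u\in L^2\mid Pu\in L^2\},\qquad \N_z=\{u\in L^2\mid Pu=zu\}.
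\]
Taira showed that $P-z$ is Fredholm between weighted spaces of variable order and invertible off a discrete set. For $z$ off this set, he constructed elements of $\N_z$ from smooth functions on the sphere \cite[Theorems 1.1 and 1.3]{T}. He also proved that $D_{\min}\hookrightarrow L^2$ is compact, and that every self-adjoint extension has discrete spectrum if $n=1$. He expected $(\alpha-1)/2$ to be the exact threshold weight for eigenfunctions. He asked for the structure of the self-adjoint extensions, for a distinguished one, and for one with discrete spectrum \cite[Remark 1.10]{T}.

For $0<\alpha\le1$, scattering theory is developed in \cite{BCHM}, and Itakura \cite{It} characterizes the generalized eigenfunctions of minimal growth. The other limit circle results that we know are one-dimensional. Yafaev \cite{Y} describes the extensions of ordinary differential operators by asymptotic coefficients at infinity; see \cite{T2,TWW} for related operators on the circle and the line. In higher dimensions the deficiency spaces are infinite-dimensional, and the regularity of the asymptotic coefficients becomes the main issue.

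Throughout the paper $r=|x|$, $\hat x=x/r$, $\Sp=\Sp^{n-1}$ and
\[
\kappa=\frac{\alpha-1}2,\qquad \beta=\alpha+1,\qquad \sigma=\frac\kappa\beta\in\Big(0,\frac12\Big).
\]
Let $1_0$ and $1_j$ $(j\ge1)$ be the indicator functions of $\{r<2\}$ and $\{2^j\le r<2^{j+1}\}$. We use $L^{2,l}=\jap x^{-l}L^2$ and the spaces of Agmon--H\"ormander type with norms
\[
\|f\|_{\B}=\sum_j2^{-\kappa j}\|1_jf\|,\qquad \|u\|_{\B^*}=\sup_j2^{\kappa j}\|1_ju\|.
\]
We write $u\in\B_0^*$ if $2^{\kappa j}\|1_ju\|\to0$. Then $L^{2,\kappa}\subset\B_0^*\subset\B^*\subset L^2\subset\B$. The outgoing $(+)$ and incoming $(-)$ functions form the spaces
\[
\X_\pm=\{u\in\B^*\mid Pu\in\B,\ \jap x^{-\alpha}\nabla u\mp i\hat xu\in\B_0^*\},\qquad \D_\pm=\X_\pm\cap D_{\max}.
\]
The norm of $\X_\pm$ is $\|u\|_{\B^*}+\|Pu\|_\B$. Our first theorem is an endpoint counterpart of \cite[Theorem 1.1]{T}.

\begin{thm}\label{thm1}
\begin{itemize}
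\item[(i)] If $z\in\mathbb C$, $u\in\B_0^*$ and $Pu=zu$, then $u=0$.
\item[(ii)] $P-z:\X_\pm\to\B$ is Fredholm of index zero for all $z\in\mathbb C$. The set $T_\pm$ where it is not invertible is discrete and contained in $\{\pm\Im z<0\}$, and $T_-=\{\bar z\mid z\in T_+\}$.
\item[(iii)] $D_{\min}=\D_+\cap\D_-=D_{\max}\cap\B_0^*=D_{\max}\cap L^{2,\alpha-1}$.
\end{itemize}
\end{thm}

We denote the inverse by $R_\pm(z)$ and set $R_\pm=R_\pm(0)$.

In Lemma \ref{phase} we fix phases $\varphi_\pm\sim\pm r^\beta/\beta$, amplitudes $\rho_\pm\sim r^{-(n-1+\alpha)/2}$ and directions $\omega_\pm\sim\hat x$, all independent of $z$. For $\psi\in C^\infty(\Sp)$, let $e_\pm\psi\in\D_\pm$ be a smooth function equal to $e^{i\varphi_\pm}\rho_\pm\psi(\omega_\pm)$ for large $r$. We define the \emph{boundary values} $\gamma_\pm u$ of $u\in D_{\max}$, as distributions on $\Sp$, by
\[
(\psi,\gamma_\pm u)=\pm\frac1{2i}[e_\pm\psi,u],\qquad [v,u]=(Pv,u)-(v,Pu).
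\]
With this normalization $\gamma_\pm(e_+\psi_++e_-\psi_-)=\psi_\pm$. The main theorem determines all $L^2$-eigenfunctions.

\begin{thm}\label{thm2}
\begin{itemize}
\item[(i)] $\gamma_\pm:D_{\max}\to H^{-\sigma}(\Sp)$ is bounded and has kernel $\D_\mp$. It maps $\D_\pm$ boundedly onto $H^\sigma(\Sp)$.
\item[(ii)] If $z\notin T_\pm$, in particular if $\pm\Im z\ge0$, then
\[
\gamma_\mp:\N_z\to H^{-\sigma}(\Sp)
\]
is an isomorphism. It maps $\N_z\cap\B^*$ onto $L^2(\Sp)$.
\end{itemize}
\end{thm}

Every $z\in\mathbb C$ is covered by one of the two signs, so no exceptional set remains. Together with Theorem \ref{thm1} (i), this also confirms the expected threshold.

Let $\Lambda=(1-\Delta_\Sp)^{1/2}$, and let $\mathcal S=\gamma_+(\gamma_-|_{\N_0})^{-1}$ be the scattering matrix at energy zero. Set
\[
\Gamma_0=\Lambda^{-\sigma}(\gamma_++\mathcal S\gamma_-),\qquad \Gamma_1=\Lambda^{\sigma}(\gamma_+-\mathcal S\gamma_-).
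\]

\begin{thm}\label{thm3}
$(\Gamma_0,\Gamma_1)$ maps $D_{\max}$ boundedly onto $L^2(\Sp)^2$. The self-adjoint extensions of $P_{\min}$ are exactly the restrictions $P_U$ of $P$ to
\[
\{u\in D_{\max}\mid(\Gamma_1+\Gamma_0)u=U(\Gamma_1-\Gamma_0)u\},\qquad U\text{ unitary on }L^2(\Sp).
\]
The spectrum of $P_U$ is discrete if and only if $U-I$ is compact. The extension $P_I$, given by $\gamma_+u=-\mathcal S\gamma_-u$, has the inverse $K=(R_++R_-)/2$.
\end{thm}

For $n\ge2$, the region of phase space where the symbol of $P$ lies in $[-\lambda,\lambda]$ has infinite volume, so the usual Weyl formula is meaningless. For a self-adjoint $H$, let $N_H(\lambda)\le\infty$ be the dimension of its spectral subspace for $(-\lambda,\lambda)$. With the Riemann zeta function $\zeta$, set
\[
d=(n-1)\frac{\alpha+1}{\alpha-1},\qquad
c_*=\frac{2\zeta(d)}{(n-1)!}\left(\frac{\Gamma(\sigma)}{2\sqrt\pi\,\beta\,\Gamma(\sigma+\frac12)}\right)^{d}.
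\]

\begin{thm}\label{thm4}
Let $n\ge2$ and $\lambda\to\infty$.
\begin{itemize}
\item[(i)] $N_{|P_{\min}|}(\lambda)\sim c_*\lambda^d$, where $|P_{\min}|=(P_{\min}^*P_{\min})^{1/2}$.
\item[(ii)] The number of eigenvalues of $P_I$ in each of $(0,\lambda)$ and $(-\lambda,0)$ is asymptotic to $(1-2^{-d})c_*\lambda^d$.
\item[(iii)] Every self-adjoint extension $H$ of $P_{\min}$ satisfies
\[
\liminf\lambda^{-d}N_H(\lambda)\ge c_*,\qquad \limsup\lambda^{-d}N_H(\lambda)\ge2(1-2^{-d})c_*.
\]
Each bound is attained by some extension, the second one by $P_I$.
\end{itemize}
\end{thm}

Part (i) is the sharp quantitative form of the compactness of $D_{\min}\hookrightarrow L^2$. Once the reference energy $0$ is fixed, $P_I$ involves no choice, and by (iii) it minimizes the upper density of eigenvalues. This is the sense in which it is distinguished. It is not the only minimizer.

\begin{rem}
Two weak forms of these results follow from \cite{T} by abstract theory. One is $\N_z\ne\{0\}$ for non-real $z$, by the constancy of deficiency indices. The other is the mere existence of an extension with compact resolvent, by the methods of Calkin and Vishik \cite{C,V}. The passage from Theorem \ref{thm2} to Theorem \ref{thm3} follows the scheme of Vishik and Grubb \cite{V,G} for bounded domains.
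\end{rem}

The proofs do not use the results of \cite{T}, but we borrow from it the iterative solution of the eikonal equation. Proposition \ref{rad} is a radiation bound of the kind proved for decaying potentials by Herbst--Skibsted and Ito--Skibsted \cite{HS,IS}. Lemma \ref{carl} follows the convexification method of \cite[Section 17.2]{H}. The exponent $d$ is analogous to the one found by Birman and Yafaev \cite{BY} for scattering phases. In Section \ref{secW} we use an asymptotic version of non-commutative convergence in measure \cite{Ne}.

We close with some notation. Inner products and dual pairings are linear in the second variable, and $D=-i\nabla$. We write $\|\cdot\|$ for the $L^2$-norm or the operator norm, $|\cdot|_k$ for the norm of $H^k(\Sp)$, and $\|\cdot\|_q$ for the Schatten norm. If $n=1$, then $H^k(\Sp)=\mathbb C^2$ and tangential derivatives are absent.

\section{Preliminary}

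\subsection{Cut-off functions and Green's formula}

Fix a smooth $\chi$ with $\chi=1$ on $(-\infty,1]$, $\chi'<0$ on $(1,2)$ and $\chi=0$ on $[2,\infty)$. Set $\chi_N=\chi(r/N)$. Decreasing $\mu$, we assume $\mu<1$ and $\beta/\mu\notin\mathbb N$, and we set $\nu=\mu/2$. We have
\[
P=D\cdot gD+\tfrac12(b\cdot D+D\cdot b)-W
\]
with real $g-I\in S^{-\mu}$, $b\in S^{\alpha-\mu}$ and $W-\jap x^{2\alpha}\in S^{2\alpha-\mu}$. By ellipticity and continuity, $g$ is uniformly positive definite. Complex conjugation replaces $b$ by $-b$ and exchanges outgoing and incoming functions. Hence it suffices to prove statements for one sign.

Let $\|u\|_{r\sim N}$ be the $L^2$-norm over an annulus $N/C\le r\le CN$, which may be larger on the right side of an inequality. Pairing $Pu$ with $u$ times the square of a cut-off, we get
\begin{align}
\|\nabla u\|_{r\sim N}&\le CN^\alpha\|u\|_{r\sim N}+CN^{-\alpha}\|Pu\|_{r\sim N},\label{cacc}\\
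\|[P,f(x/N)]u\|&\le CN^{\alpha-1}\|u\|_{r\sim N}+CN^{-\beta}\|Pu\|_{r\sim N},\label{comm}
\end{align}
where $\nabla f\in C_c^\infty(\R^n\setminus0)$. By \eqref{cacc}, $\X_\pm$ is a Banach space, and $D_{\max}\cap\B_0^*\subset\D_+\cap\D_-$. Green's formula reads
\begin{equation}\label{cur}
\overline{Pv}\,u-\bar v\,Pu=i\dv j(v,u),\qquad j(v,u)=\bar v\,gDu+\overline{gDv}\,u+b\bar vu.
\end{equation}
Thus $[v,u]=-i\lim_N\int\nabla\chi_N\cdot j(v,u)$. For $v\in\X_{\epsilon}$ and $u\in\X_{\epsilon'}$ with $\epsilon,\epsilon'=\pm1$, this gives
\begin{equation}\label{flux}
[v,u]=\lim_{N\to\infty}i(\epsilon+\epsilon')\int|\nabla\chi_N|r^\alpha\bar vu\,dx.
\end{equation}

\subsection{Phase functions}

\begin{lem}\label{phase}
There is a real $\varphi=\varphi_\pm\in\pm\jap x^\beta/\beta+S^{\beta-\mu}$ such that
\[
q:=\nabla\varphi\cdot g\nabla\varphi+b\cdot\nabla\varphi-W\in S^{-2}.
\]
Set $X=g\nabla\varphi+b/2$ and $Z=X\cdot\nabla+\frac12\dv X$. For large $r$, there are a positive $\rho=\rho_\pm\in r^{-(n-1+\alpha)/2}(1+S^{-\mu})$ and an $\Sp$-valued $\omega=\omega_\pm\in\hat x+S^{-\mu}$ such that $\rho^{-1}Z\rho$ and $X\cdot\nabla\omega$ belong to $S^{-2}$.
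\end{lem}

\begin{proof}
For $m\neq0$, the operator $r\pa_r$ maps $S^m$ onto $S^m$ in $r\ge1$: integrate from $1$ if $m>0$, and from $\infty$ if $m<0$. Start with $\varphi=\pm\jap x^\beta/\beta$. Given an error $q\in S^{2\alpha-j\mu}$ with $j\geq1$, add to $\varphi$ a solution $f\in S^{\beta-j\mu}$ of $\pm2r^\alpha\pa_rf=-q$. Since $X=\pm r^\alpha\hat x+S^{\alpha-\mu}$, the new error $q+2X\cdot\nabla f+\nabla f\cdot g\nabla f$ is in $S^{2\alpha-(j+1)\mu}$. Finitely many steps suffice.

For $\log\rho$ and $\omega$, start with $-\frac{n-1+\alpha}2\log r$ and $\hat x$. The errors are in $S^{\alpha-1-\mu}$, and they are improved in the same way by corrections in $S^{-j\mu}$. Finally, divide $\omega$ by its length.
\end{proof}

Set $\nabla_\pm=\nabla-i\nabla\varphi_\pm$. The last condition defining $\X_\pm$ is equivalent to $\jap x^{-\alpha}\nabla_\pm u\in\B_0^*$. From now on $\varphi,X,Z,\rho,\omega$ refer to the sign $+$. We have
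\begin{equation}\label{conj}
e^{-i\varphi}Pe^{i\varphi}=D\cdot gD-2iZ+q,\qquad j(u,u)=2X|u|^2+2\Im(\bar u\,g\nabla_+u).
\end{equation}
In particular $Pe_+\psi=O(r^{-2}\rho)$, so that $e_+\psi\in\D_+$. By \eqref{flux}, $\gamma_+e_+\psi=\psi$ and $\gamma_+=0$ on $\D_-$.

\section{Proof of Theorem \ref{thm1}}

\subsection{Radiation estimates}

\begin{prop}\label{rad}
Let $0<t<\beta$. For $u\in\X_\pm$,
\begin{align}
\|u\|_{\B^*}&\le C(\|Pu\|_\B+\|u\|),\label{r1}\\
\|\jap x^{-\alpha}\nabla_\pm u\|_{L^{2,\kappa+t}}&\le C(\|Pu\|_{L^{2,t-\kappa}}+\|u\|_{\B^*}).\label{r2}
\end{align}
The same estimates hold on the ball $r<M$, uniformly for large $M$, if $u\in H^2(r<M)$ and $\hat x\cdot g\nabla_\pm u=0$ on $r=M$.
\end{prop}

\begin{proof}
Set $v=e^{-i\varphi}u$. For real $\theta\in C_c^\infty$, multiply the equation for $v$ given by \eqref{conj} by $\theta\overline{Zv}$ and take the real part. The term $-2i\theta|Zv|^2$ drops out. Integration by parts gives
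\begin{align}\label{poh}
\Re\int\theta\,\overline{Zv}\,(e^{-i\varphi}Pu-qv)
=\Re\int\Big(&g_{jk}\pa_j(\theta X_l)\pa_kv\,\pa_l\bar v-\tfrac12X_l\pa_l(\theta g_{jk})\pa_kv\,\pa_j\bar v\\
&+\tfrac12\bar v\,g\nabla v\cdot\nabla(\theta\dv X)\Big),\notag
\end{align}
with summation over repeated indices. On the ball, the right side has the additional term $\frac12\int_{r=M}\theta(X\cdot\hat x)\nabla\bar v\cdot g\nabla v$, which is non-negative if $\theta\ge0$.

Let $m(r)>0$ be bounded, and suppose that $\e=rm'/m$ satisfies $r^{-\nu}\le\e\le2\beta-\delta$ for $r\ge r_0$, where $\delta>0$. For $\theta=r^{-2\alpha}m$, the first two terms of the last integrand add up to
\[
r^{-\beta}m\Big(\frac\e2|\pa_rv|^2+\Big(\beta-\frac\e2\Big)(|\nabla v|^2-|\pa_rv|^2)+O(r^{-\mu})|\nabla v|^2\Big).
\]
This is at least $cr^{-\beta}m\e|\nabla v|^2$ if $r_0=r_0(\delta)$ is large. The third term is $O(r^{-\beta-1}m|v||\nabla v|)$.

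Now take $\theta=(1-\chi_{r_0})\chi_{N'}r^{-2\alpha}m$ and let $N'\to\infty$. The terms containing $\nabla\chi_{N'}$ tend to zero, since $v\in\B^*$ and $\jap x^{-\alpha}\nabla v\in\B_0^*$. With $f=|\nabla_+u|+|u|/\jap x$, we obtain
\begin{equation}\label{key}
\int_{r>2r_0}r^{-\beta}m\e f^2\le C\int_{r>r_0}r^{-\alpha}mf\,(|Pu|+r^{-2}|u|)+Cm(r_0)\|u\|^2_{H^1(r<2r_0)}.
\end{equation}
The last norm is at most $C(\|Pu\|_\B+\|u\|)$ by interior regularity.

Set $m_0=\exp(-r^{-\nu}/\nu)$. First take $m=m_0\cdot(1+r/(r+N))$. Then $m$ is comparable to $1$, and $\e\ge c$ for $N\le r\le2N$. The supremum over $N$ in \eqref{key} gives
\[
\|\jap x^{-\alpha}\nabla_+u\|_{\B^*}\le C(\|Pu\|_\B+\|u\|).
\]
Integrating $\dv j(u,u)=-2\Im(\bar uPu)$ against $\chi_N$ and using \eqref{conj}, we get for large $N$
\[
\int|\nabla\chi_N|r^\alpha|u|^2\le C\|u\|_{\B^*}\big(\|Pu\|_\B+\|\jap x^{-\alpha}\nabla_+u\|_{\B^*}\big).
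\]
On the ball, the boundary term $2\int_{r=M}\chi_N(X\cdot\hat x)|u|^2\ge0$ appears on the left and can be dropped. These two bounds prove \eqref{r1}.

Next take $m=m_0r^{2t}/(1+(r/N)^{2t})$. Then $\e=r^{-\nu}+2t/(1+(r/N)^{2t})$ and $m/\e\le Cr^{2t}$. The left side of \eqref{key} is finite, because $m\e$ decays like a power of $r$. By the Cauchy--Schwarz inequality, it is bounded by
\[
C\|Pu\|^2_{L^{2,t-\kappa}}+C\|u\|^2_{L^{2,t-\kappa-2}}+C\|u\|^2.
\]
Since $t-\kappa-2<\kappa$, letting $N\to\infty$ proves \eqref{r2}.
\end{proof}

We have $\nabla_-u-\nabla_+u=i\nabla(\varphi_+-\varphi_-)u$ and $|\nabla(\varphi_+-\varphi_-)|\sim2r^\alpha$. Hence, for $0<t<\beta$,
\begin{equation}\label{both}
u\in\X_+\cap\X_-,\quad Pu\in L^{2,t-\kappa}\quad\Longrightarrow\quad u\in L^{2,t+\kappa}.
\end{equation}

\subsection{Absence of eigenfunctions in $\B_0^*$}

\begin{lem}\label{carl}
Let $s=\log r$, and let $\phi(s)$ be a primitive of
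\[
k(s)=1+\tau(1-e^{-\nu s})\chi(s/N).
\]
There is $r_1$ such that for all $\tau\ge1$, $N\ge N(\tau)$ and $u\in C_c^\infty(r>r_1)$,
\[
\|r^\alpha e^\phi u\|\le\|re^\phi Pu\|.
\]
\end{lem}

\begin{proof}
Let $\delta=\tau/N\le1$ and $\Omega=(e^{2\beta s}+k^2)^{1/2}$. For $s\ge1$, all derivatives of $k$ and $\Omega$ are $O(k)$ and $O(\Omega)$ respectively, uniformly in $\tau$ and $N$. Let $\mathcal E_l$ denote any operator $\sum_{j\le l}\Omega^{l-j}A_j$ on $\R_s\times\Sp$, where $A_j$ is a differential operator of order $j$ whose coefficients are uniformly bounded with all derivatives.

The unitary map $u\mapsto r^{n/2}u$ onto $L^2(ds\,d\hat x)$ transforms $rPr$ into a symmetric operator $G=D_s^2-\Delta_\Sp-e^{2\beta s}+e^{-\mu s}\mathcal E_2$. We have $e^\phi Ge^{-\phi}=G_1+iG_2$ with the symmetric operators
\begin{align*}
G_1&=G+\tfrac12[\phi,[\phi,G]]=D_s^2-\Delta_\Sp-\Omega^2+e^{-\mu s}\mathcal E_2,\\
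G_2&=-i[\phi,G]=kD_s+D_sk+ke^{-\mu s}\mathcal E_1.
\end{align*}
Their commutator is
\[
i[G_1,G_2]=4D_sk'D_s+4k^2k'+4\beta ke^{2\beta s}+ke^{-\mu s}\mathcal E_2.
\]
Note that $k'\ge\nu e^{-\nu s}(k-1)-C\delta$. Set $w=ke^{-\mu s}+\delta$. Then
\begin{align*}
\|(G_1+iG_2)v\|^2\ge{}&\|G_1v\|^2+\int\big(4\beta ke^{2\beta s}+4\nu e^{-\nu s}k^2(k-1)\big)|v|^2\\
&-C\int w(|\nabla v|^2+\Omega^2|v|^2).
\end{align*}
For $v$ supported in large $s$, integration by parts gives
\[
\int w|\nabla v|^2\le2\|wv\|\|G_1v\|+C\int w\Omega^2|v|^2.
\]
Since $w\le2\Omega^2$, we may therefore delete both $\|G_1v\|^2$ and $|\nabla v|^2$ above, at the cost of increasing $C$.

Now $k^3\le2k^2(k-1)+4k$ and $\nu<\mu$. Hence, for $s$ larger than a constant independent of $\tau$ and $N$,
\[
Cke^{-\mu s}\Omega^2\le ke^{2\beta s}+4\nu e^{-\nu s}k^2(k-1).
\]
Moreover $C\delta\Omega^2\le e^{2\beta s}$ for $N\ge N(\tau)$, since $k\le1+\tau$. Thus $\|e^\phi Ge^{-\phi}v\|\ge\|e^{\beta s}v\|$, which is the assertion.
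\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} (i)]
We have $u\in\D_+\cap\D_-$. Repeated use of \eqref{both} gives $u\in L^{2,\beta}$. Let $r_2>r_1$ satisfy $r_2^{\alpha-1}\ge2|z|$. Since $e^\phi$ is a multiple of $r$ near infinity, \eqref{comm} shows that Lemma \ref{carl} applies to $(1-\chi_{r_2})u$. This yields
\[
\|r^\alpha e^\phi(1-\chi_{r_2})u\|\le2\|re^\phi[P,\chi_{r_2}]u\|.
\]
For large $N$, the function $\phi$ increases by at least $c\tau$ between $r=2r_2$ and $r=3r_2$. Letting $\tau\to\infty$, we get $u=0$ for $r>3r_2$. Unique continuation for second order elliptic operators with real principal part \cite[Theorem 17.2.6]{H} gives $u=0$.
\end{proof}

\subsection{Fredholm properties}

\begin{proof}[Proof of Theorem \ref{thm1} (ii), (iii)]
The inclusion $\X_+\subset L^2$ is compact, by interior regularity and $\kappa>0$. So $P-z$ has closed range by \eqref{r1}. Let $u\in\X_+$ satisfy $Pu=zu$ with $\Im z\ge0$. By \eqref{flux},
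\[
\lim_N\int|\nabla\chi_N|r^\alpha|u|^2=-\Im z\,\|u\|^2\le0.
\]
Hence $u\in\B_0^*$, and $u=0$ by (i).

For $f\in L^2$, consider $(P-i)u_M=f$ in $r<M$ with $\hat x\cdot g\nabla_+u_M=0$ on $r=M$. This is a Neumann problem for $e^{-i\varphi}u_M$, so it has index zero. By \eqref{cur} and \eqref{conj}, $\Im(u_M,Pu_M)\le0$, whence $\|u_M\|\le\|f\|$. So the problem is uniquely solvable.

Proposition \ref{rad} with $t=\kappa$ bounds $\|u_M\|_{\B^*}+\|\jap x^{-1}\nabla_+u_M\|$ uniformly in $M$. A weak limit in $H^2_{\rm loc}$ is a solution $u\in\X_+$ of $(P-i)u=f$. As $L^2$ is dense in $\B$, the operator $P-i$ is bijective. Therefore every $P-z$ is Fredholm of index zero, and it is bijective for $\Im z\ge0$.

The operators $R_\pm$ are compact on $L^2$, and $R_+^*=R_-$ by \eqref{flux}. The set $T_\pm$ consists of the reciprocals of the non-zero eigenvalues of $R_\pm$. This proves (ii).

The space $\D_\pm=R_\pm L^2$ is closed in $D_{\max}$ and contains $C_c^\infty$. Together with \eqref{both}, this gives
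\[
D_{\min}\subset\D_+\cap\D_-\subset D_{\max}\cap L^{2,\alpha-1}\subset D_{\max}\cap\B_0^*\subset\D_+\cap\D_-.
\]
If $u\in D_{\max}\cap L^{2,\alpha-1}$, then $\chi_Nu\in D_{\min}$ tends to $u$ in the graph norm by \eqref{comm}. This proves (iii).
\end{proof}

For later use we record the case $t=\kappa$ of \eqref{r2}:
\begin{equation}\label{r3}
\|\jap x^{-1}\nabla_\pm R_\pm f\|\le C\|f\|.
\end{equation}

\begin{rem}
The location of $T_+$ cannot be improved. Given $z$ with $\Im z<0$, take a smooth radial $a>0$ with $a^2=r^{-(n-1+\alpha)}$ for large $r$ and $|\Im z|\int_0^\infty a^2r^{n-1}dr=1$. Define a radial $\phi$ by $a^2r^{n-1}\phi'=|\Im z|\int_0^ra^2t^{n-1}dt$, and set $u=ae^{i\phi}$. Then $\phi'=r^\alpha-|\Im z|r/(\alpha-1)$ for large $r$, and $z+\Delta u/u$ is real. The operator $P=-\Delta+z+\Delta u/u$ satisfies our assumptions, and $u\in\X_+\cap\N_z$. We do not decide here whether $T_+$ is non-empty for every $V$.
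\end{rem}

\section{Proof of Theorem \ref{thm2}}

\subsection{An outgoing parametrix for rough data}

The map $e_+$ loses too many derivatives on $\Sp$ for our purpose. We correct it by a unitary evolution on the sphere.

For large $r$, we use $s=\log r\ge s_0$ and $\omega=\omega_+(x)$ as coordinates, and we set $\hbar=e^{-\beta s}$. In this subsection, $O$-bounds on functions hold with all derivatives. By \eqref{conj} and Lemma \ref{phase},
\[
P(e^{i\varphi}\rho w)=2(X\cdot\nabla s)e^{i\varphi}\rho\,\LL w,\qquad \LL=D_s+\hbar(Q_0D_s^2+Q_1D_s+Q_2).
\]
Here $Q_l(s)$ is a differential operator of order $l$ on $\Sp$ with coefficients $O(1)$. The operator in parentheses has a real principal symbol $q_2(s,\omega;\xi,\eta)$, whose coefficients differ by $O(e^{-\mu s})$ from those of $(\xi^2+|\eta|^2)/2$. Moreover,
\[
X\cdot\nabla s=\hbar^{-2\sigma}(1+O(e^{-\mu s})),\quad (X\cdot\nabla s)\rho^2dx=J\,ds\,d\omega,\quad J=1+O(e^{-\mu s}).
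\]
Thus, for $u=e^{i\varphi}\rho w$ and with norms taken over $s\ge s_0$,
\begin{equation}\label{norms}
\begin{gathered}
\|u\|^2\asymp\int\hbar^{2\sigma}|w|_0^2\,ds,\qquad \|Pu\|^2\asymp\int\hbar^{-2\sigma}|\LL w|_0^2\,ds,\\
\|u\|_{\B^*}^2\asymp\sup_{s'}\int_{s'}^{s'+1}|w|_0^2\,ds.
\end{gathered}
\end{equation}
For $u\in\D_+$, the estimate \eqref{r3} gives
\begin{equation}\label{r4}
\int\hbar^{2-2\sigma}(|w|_1^2+|\pa_sw|_0^2)\,ds\le C\|Pu\|^2_{L^2(\R^n)}.
\end{equation}
Set $A(s)=(1-\chi(s/s_0))\chi(16\hbar\sqrt{-\Delta_\Sp})$.

\begin{lem}\label{evol}
For large $s_0$ there are unitary operators $U(s)$ on $L^2(\Sp)$, uniformly bounded on each $H^k(\Sp)$ and tending strongly to $I$ as $s\to\infty$, such that $w_\psi=AU\psi$ satisfies
\begin{equation}\label{par}
\begin{gathered}
|\LL w_\psi|_k\le C_k|\min(1,\hbar\Lambda)\psi|_k\quad(k\in\R),\\
|w_\psi|_0\le C|\min(1,(\hbar\Lambda)^{-1})\psi|_0,\qquad |\pa_sw_\psi|_{-1}\le C|\psi|_0.
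\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
For $n=1$ take $U=I$. Let $n\ge2$, and let $\Psi^l$ be the pseudodifferential operators on $\Sp$ with symbols in $S^l_{1,0}$. We use two facts.
\begin{itemize}
\item If $f(\omega,\eta)$ is smooth, compactly supported and $O(|\eta|^m)$, then $f(\omega,\hbar\eta)$ is $O(\hbar^l)$ in $S^l_{1,0}$ for all $l\le m$.
\item If $f$ is a symbol of order $l$ on $\R$, then $f(\sqrt{-\Delta_\Sp})\in\Psi^l$ has principal symbol $f(|\eta|)$, with bounds depending continuously on $f$ \cite[Chapter XII, \S1]{Ta}.
\end{itemize}

For large $s$ and $|\eta|\le1/2$, the implicit function theorem gives a real solution $\theta=\theta_0+\theta_1$ of
\[
\theta+q_2(s,\omega;\theta,\eta)=0,\qquad \theta_0=\sqrt{1-|\eta|^2}-1,\quad\theta_1=O(e^{-\mu s}).
\]
Both $\theta_0$ and $\theta_1$ vanish to second order at $\eta=0$. Multiply them by $\chi(5|\eta|)$, keeping the notation. With a fixed quantization on $\Sp$, define bounded self-adjoint operators $\Theta(s)$ by
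\[
\hbar\Theta(s)=\theta_0(\hbar\sqrt{-\Delta_\Sp})+\Re\Op\big(\theta_1(s,\omega,\hbar\eta)\big).
\]
Let $U(s,s')$ be the unitary propagator of $D_sU=\Theta U$. The first term of $\Theta$ commutes with $\Lambda$, and the second is $O(e^{-\mu s})$ in $\Psi^1$. So $\|[\Lambda^k,\Theta]\Lambda^{-k}\|\le C_ke^{-\mu s}$, and $U(s,s')$ is uniformly bounded on $H^k$ by Gronwall's inequality.

Also $\Theta=O(\hbar)$ in $\Psi^2$, which is integrable in $s$. Hence $U(s,s')$ and its inverse converge strongly as $s'\to\infty$. The limit $U(s)$ is unitary, solves $D_sU=\Theta U$, and tends strongly to $I$.

We have $\hbar D_s(AU)=A_1U$ and $\hbar^2D_s^2(AU)=A_2U$, where
\[
A_1=A\hbar\Theta+\hbar(D_sA),\qquad A_2=A_1\hbar\Theta+\hbar(D_sA_1)-i\beta\hbar A_1.
\]
Thus $\LL AU=FU$ with
\[
\hbar F=A_1+Q_0A_2+\hbar Q_1A_1+\hbar^2Q_2A.
\]
The operators $A$, $\hbar\Theta$, $D_sA$ and their $s$-derivatives are $O(\hbar^l)$ in $\Psi^l$ for $l\le0$, for $l\le2$ and for all $l$, respectively. So for $l=1,2$, each term of $\hbar F$ is $O(\hbar^l)$ in $\Psi^l$. Modulo $O(\hbar^l)$ in $\Psi^{l-1}$, their sum has the symbol
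\[
(1-\chi(s/s_0))\chi(16|\eta|)\big(\theta+q_2(s,\omega;\theta,\eta)\big)
\]
evaluated at $\hbar\eta$, which is zero. Hence $F$ is $O(1)$ in $\Psi^0$ and $O(\hbar)$ in $\Psi^1$.

Splitting $\psi$ at the frequency $\Lambda=1/\hbar$ gives the first estimate in \eqref{par}. The second follows in the same way from the bounds on $A$ with $l=0,-1$. The third holds because $A_1=O(\hbar)$ in $\Psi^1$.
\end{proof}

Define $E\psi=e^{i\varphi}\rho w_\psi$, extended by zero. For $0<\vartheta<1$ we have
\[
\int\hbar^{-2\vartheta}\min(1,\hbar\Lambda)^2ds\le C\Lambda^{2\vartheta},\qquad
\int\hbar^{2\vartheta}\min(1,(\hbar\Lambda)^{-1})^2ds\le C\Lambda^{-2\vartheta}.
\]
Taking $\vartheta=\sigma$ and $\vartheta=1-\sigma$, we deduce from \eqref{norms} and \eqref{par} that
\begin{equation}\label{E}
\|PE\psi\|\le C|\psi|_\sigma,\quad\|E\psi\|\le C|\psi|_{-\sigma},\quad\int\hbar^{2\sigma-2}|\LL w_\psi|_{-1}^2\,ds\le C|\psi|_{-\sigma}^2.
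\end{equation}

\subsection{Boundary values, proof of Theorem \ref{thm2} (i)}

Let $\psi$ be smooth. Since $w_\psi(s)\to\psi$ in $L^2(\Sp)$, we have $E\psi-e_+\psi\in D_{\max}\cap\B_0^*=D_{\min}$. Therefore
\begin{equation}\label{gE}
E\psi\in\D_+,\qquad\gamma_+E\psi=\psi,\qquad 2i(\psi,\gamma_+u)=[E\psi,u]\quad(u\in D_{\max}).
\end{equation}
By \eqref{E}, $E:H^\sigma\to\D_+$ and $\gamma_+:D_{\max}\to H^{-\sigma}$ are bounded, and \eqref{gE} extends to $\psi\in H^\sigma$.

Let $u\in\D_+$, and write $u=e^{i\varphi}\rho w$ for $s\ge s_0$. By \eqref{r4} and \eqref{E},
\begin{equation}\label{gain}
|[E\psi,u]|\le C\int|\LL w_\psi|_{-1}|w|_1\,ds+\|E\psi\|\|Pu\|\le C|\psi|_{-\sigma}\|Pu\|.
\end{equation}
So $\gamma_+:\D_+\to H^\sigma$ is bounded. It is onto by \eqref{gE}.

Suppose in addition that $\gamma_+u=0$. We claim that $u\in D_{\min}$. Restricting the estimate \eqref{gain} to $r>e^s$ shows that this region contributes $o(1)|\psi|_0$ to $[E\psi,u]=0$, where $o(1)\to0$ as $s\to\infty$ independently of $\psi$. By \eqref{cur}, the region $r<e^s$ contributes
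\[
i\int_{r=e^s}\hat x\cdot j(E\psi,u)=2i(w_\psi,Jw)+\hbar\int_\Sp\big(\overline{w_\psi}\,Yw-\overline{Yw_\psi}\,w\big)d\omega,
\]
where $Y$ is a real vector field in $(s,\omega)$ with coefficients $O(1)$. By \eqref{par}, the last term is at most $C\hbar(|w|_1+|\pa_sw|_0)|\psi|_0$. Since $U(s)$ is unitary, it follows that
\[
|AJw|_0\le o(1)+C\hbar(|w|_1+|\pa_sw|_0).
\]
Also $|(1-A)Jw|_0\le C\hbar|w|_1$. Now \eqref{r4} gives $\int_{s'}^{s'+1}|w|_0^2\,ds\to0$. Thus $u\in\B_0^*$, which proves the claim.

Consequently $v-E\gamma_+v\in D_{\min}$ for every $v\in\D_+$. From \eqref{gE} and its counterpart for the other sign, we obtain
\begin{equation}\label{green}
[v,u]=\pm2i(\gamma_\pm v,\gamma_\pm u),\qquad v\in\D_\pm,\ u\in D_{\max}.
\end{equation}
Hence $\gamma_\pm u=0$ if and only if $[R_\pm f,u]=(f,u-R_\mp Pu)$ vanishes for all $f\in L^2$, that is, if and only if $u\in\D_\mp$. \qed

\subsection{The $L^2$-solutions, proof of Theorem \ref{thm2} (ii)}

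Let $z\notin T_+$, so that $\bar z\notin T_-$. The kernel of $\gamma_-$ on $\N_z$ is $\N_z\cap\D_+=\{0\}$. Given $\psi\in H^{-\sigma}$, part (i) allows us to define $u\in L^2$ by
\begin{equation}\label{poisson}
(f,u)=-2i(\gamma_-R_-(\bar z)f,\psi),\qquad f\in L^2.
\end{equation}
Equivalently, $((P-\bar z)v,u)=-2i(\gamma_-v,\psi)$ for all $v\in\D_-$. Taking $v\in C_c^\infty$ gives $Pu=zu$. The left side is then $[v,u]$, and \eqref{green} gives $\gamma_-u=\psi$. So $\gamma_-$ is an isomorphism.

For $v=R_-(\bar z)f$, we have
\[
|\gamma_-v|_0^2=\tfrac12|[v,v]|\le\|v\|_{\B^*}\|Pv\|_\B\le C\|f\|_\B^2.
\]
Hence \eqref{poisson} gives $u\in\B^*$ if $\psi\in L^2(\Sp)$. Conversely, let $u\in\N_z\cap\B^*$. For smooth $\psi'$, \eqref{cacc} gives
\[
|[e_-\psi',u]|\le\limsup_N\int|\nabla\chi_N||j(e_-\psi',u)|\le C|\psi'|_0\|u\|_{\B^*}.
\]
So $\gamma_-u\in L^2(\Sp)$. \qed

\section{Proof of Theorem \ref{thm3}}

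The operator $K$ is compact and self-adjoint, and $PK=I$. So $(f,u_0)\mapsto u=Kf+u_0$ is an isomorphism from $L^2\oplus\N_0$ onto $D_{\max}$. The function $R_+f-R_-f\in\N_0$ has the boundary values $\gamma_+R_+f$ and $-\gamma_-R_-f$. Hence $\mathcal S\gamma_-R_-f=-\gamma_+R_+f$, and
\[
\Gamma_0u=2\Lambda^{-\sigma}\gamma_+u_0,\qquad\Gamma_1u=\Lambda^\sigma\gamma_+R_+f.
\]
By Theorem \ref{thm2}, $(\Gamma_0,\Gamma_1)$ is bounded and onto, $|\Gamma_0u|_0\asymp\|u_0\|$, and $\ker\Gamma_0=KL^2$. The last fact means that $P_I^{-1}=K$.

Let $u'=Kf'+u_0'$. Then $[u,u']=(f,u_0')-(u_0,f')$. By \eqref{green},
\[
(f,u_0')=[R_+f,u_0']=i(\Gamma_1u,\Gamma_0u').
\]
With $\Gamma_\pm=\Gamma_1\pm\Gamma_0$, we obtain
\[
[u,u']=\tfrac i2\big((\Gamma_+u,\Gamma_+u')-(\Gamma_-u,\Gamma_-u')\big).
\]
The domains of self-adjoint extensions are the subspaces of $D_{\max}$ that equal their own orthogonal space for this form. As $(\Gamma_-,\Gamma_+)$ is onto, they are the inverse images of the graphs of unitary operators.

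The spectrum of $P_U$ is discrete if and only if its domain embeds compactly in $L^2$. Since $u=KPu+u_0$, this holds if and only if $\Gamma_0$ is compact on the domain. There $\Gamma_0=\frac12(U-I)\Gamma_-$, and $\Gamma_-$ is bounded and onto $L^2(\Sp)$. So the condition is the compactness of $U-I$. \qed

\section{Proof of Theorem \ref{thm4}}\label{secW}

Let $n\ge2$. We rescale unitarily by $x=Ly$, where
\[
L=\lambda^{1/(\alpha-1)},\qquad h=L^{-\beta},\qquad\text{so that}\quad h^{1-n}=\lambda^d,\quad\lambda h\to0.
\]
Then $P/\lambda=P_h/h$, where $P_h=L^{-2\alpha}P$ is a semiclassical differential operator. Its coefficients converge in $C^\infty(\R^n\setminus0)$ to those of $p_0=|\eta|^2-|y|^{2\alpha}$. We shall show that, for the purpose of counting, $P/\lambda$ acts as $D_t$ along each zero energy trajectory of $p_0$.

\subsection{The classical model}

Let $\Phi_t$ be the Hamilton flow of $p_0$ on $T^*(\R^n\setminus0)$. Let $\G$ be its domain, an open set of pairs $(t,w)$ with $w=(y,\eta)$. The angular momentum $\ell=|y\wedge\eta|$ is conserved, and
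\begin{equation}\label{convex}
\tfrac{d^2}{dt^2}|y|^2=8|\eta|^2+8\alpha|y|^{2\alpha}>0.
\end{equation}
So there are no periodic points. Trajectories with $\ell\neq0$ stay away from $y=0$ and escape to infinity in both time directions, locally uniformly in the initial point. On $\Sigma=\{p_0=0\}$, such a trajectory lives on an interval $(t_-,t_+)$ of length
\[
T=\int_{\ell^{1/\beta}}^\infty\frac{dr}{\sqrt{r^{2\alpha}-\ell^2r^{-2}}}=T_1\ell^{-2\sigma},\qquad T_1=\frac{\sqrt\pi\,\Gamma(\sigma)}{2\beta\,\Gamma(\sigma+\frac12)}.
\]
Define a measure $\sm$ on the set of these trajectories by $(2\pi)^{1-n}\delta(p_0)\,dy\,d\eta=dt\,d\sm$. The section $y\cdot\eta=0$ identifies this set with $T^*\Sp\setminus0$, and $\sm$ with $(2\pi)^{1-n}$ times the symplectic volume. So $\sm\{\ell<\ell_0\}=2\ell_0^{n-1}/(n-1)!$, and
\begin{equation}\label{tail}
\sm\{T>\pi\tau\}=\frac{c_*}{\zeta(d)}\,\tau^{-d},\qquad\tau>0.
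\end{equation}

A \emph{field} is a measurable family of operators on the spaces $L^2(t_-,t_+)$, indexed by the trajectories. We need the fields
\[
\sr_+f(t)=i\int_{t_-}^tf,\qquad\sr_-=\sr_+^*,\qquad\sk=\Re\sr_+,
\]
and the orthogonal projection $\pr$ onto the constants. They have the following properties.
\begin{itemize}
\item $\Im\sr_+=\frac T2\pr$.
\item $\sk$ is the inverse of $D_t$ with the antiperiodic condition. Its eigenvalues are $T/(j\pi)$ with $j\in\mathbb Z$ odd.
\item $\sr_+(1-\pr)$ inverts $D_t$ on $H_0^1$. Its non-zero singular values are $T/(j\pi)$, $j\ge1$.
\end{itemize}

\subsection{A calculus for counting functions}

For $a\in C_c^\infty(\G)$, set
\[
Q(a)=\int e^{-it\tilde P/h}\,\Op_h(a(t,\cdot))\,dt.
\]
Here $\tilde P$ is the self-adjoint operator of Appendix \ref{app}. It equals $P_h$ near an annulus containing the projections of all arcs $\Phi_{[0,t]}w$ with $(t,w)\in\supp a$. By Lemma \ref{sc} (i) and Duhamel's formula, another choice of $\tilde P$ changes $Q(a)$ by $O(h^\infty)$. Let $\sq(a)$ be the field with the kernel $a(t-t',w(t'))$ on the trajectory $w(\cdot)$.

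Integration by parts gives $(\tilde P/h)Q(a)=Q(D_ta)$. Hence, with a cut-off $f(y)$ equal to $1$ near the arcs,
\begin{equation}\label{Dt}
Q(D_ta)=\lambda^{-1}PfQ(a)+O(h^\infty),\qquad fQ(a)=Q(a)+O(h^\infty),
\end{equation}
and $fQ(a)$ maps $L^2$ into $D_{\min}$.

Define
\[
(a_1*a_2)(t,w)=\int a_1(t-t',\Phi_{t'}w)a_2(t',w)\,dt',\qquad a^*(t,w)=\overline{a(-t,\Phi_tw)}.
\]
Then $\sq(a_1*a_2)=\sq(a_1)\sq(a_2)$ and $\sq(a^*)=\sq(a)^*$.

\begin{lem}\label{Q}
We have $\|Q(a)\|=O(1)$, $\|Q(a)\|_1=O(\lambda^d)$ and
\begin{gather*}
\|Q(a)^*-Q(a^*)\|=o(1),\qquad\|Q(a_1)Q(a_2)-Q(a_1*a_2)\|_1=o(\lambda^d),\\
\lambda^{-d}\tr Q(a)\to\int\tr\sq(a)\,d\sm.
\end{gather*}
\end{lem}

\begin{proof}
Lemma \ref{sc} (i) gives the statements in the operator norm. It also shows that the error in the product is $o(1)$ in norm. This error and $Q(a)$ are $O(h^{-n})$ in the trace norm. Multiplying them on the left by $(\tilde P/h+i)^2$ only replaces $a_1$ by $(D_t+i)^2a_1$, and $a$ by $(D_t+i)^2a$. So \eqref{S1} gives both trace norm bounds. For fixed support, the bound on $\|Q(a)\|_1$ depends on finitely many derivatives of $a$.

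For the trace, use a partition of unity on $\G$. A piece with small support near a point with $t\ne0$ contributes $O(h^\infty)$, by Lemma \ref{sc} (i) and the absence of periodic points. A piece supported near $t=0$ is a $C_c^\infty$-limit of finite sums of products $\vartheta(t)c(w)$, to which Lemma \ref{sc} (ii) applies. Finally, $\tr\sq(a)=\int a(0,w(t))\,dt$.
\end{proof}

Let $\sn(s,Y)$ be the dimension of the spectral subspace of $|Y|$ for $(s,\infty)$. For a family $Y=(Y_\lambda)$ of bounded operators and for a field $\sy$, set
\[
\bar\sn(s,Y)=\limsup_{\lambda\to\infty}\lambda^{-d}\sn(s,Y_\lambda),\qquad\bar\sn(s,\sy)=\int\sn(s,\sy)\,d\sm.
\]
In both cases set $\|Y\|_*=\inf\{s>0\mid\bar\sn(s,Y)\le s\}$, and call $Y$ \emph{tame} if $\bar\sn(s,Y)\to0$ as $s\to\infty$. By the Ky Fan inequalities, both $\sn(s+s',Y+Y')$ and $\sn(ss',YY')$ are at most $\sn(s,Y)+\sn(s',Y')$. Hence $\|\cdot\|_*$ is subadditive, multiplication by a tame element is $\|\cdot\|_*$-continuous, and limits of tame elements are tame. Uniformly bounded elements are tame. By \eqref{tail} and $d>1$, we have $\bar\sn(s,\sr_\pm)\le Cs^{-d}$.

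We write $Y\approx\sy$ if there are $a_k\in C_c^\infty(\G)$ with
\[
\|Y-Q(a_k)\|_*+\|\sy-\sq(a_k)\|_*\to0.
\]

\begin{lem}\label{calc}
\begin{itemize}
\item[(i)] The relation $\approx$ is preserved by linear combinations, products, adjoints and $\|\cdot\|_*$-limits. If $Y\approx\sy$ are self-adjoint and $f\in C(\R)$ has $f(0)=0$, then $f(Y)\approx f(\sy)$.
\item[(ii)] If $Y\approx\sy$ and $0<s'<s<s''$, then every limit point of $\lambda^{-d}\sn(s,Y_\lambda)$ lies in $[\bar\sn(s'',\sy),\bar\sn(s',\sy)]$. In particular $\|Y\|_*=\|\sy\|_*$. In the self-adjoint case, the same bounds hold for the number of eigenvalues above $s$.
\end{itemize}
\end{lem}

\begin{proof}
The first sentence of (i) follows from Lemma \ref{Q} and the remarks above. For the second, approximate $f$ uniformly on $[-M,M]$ by polynomials without constant term. By tameness, the spectral subspace for $|Y|>M$ has normalized dimension tending to $0$ as $M\to\infty$, and likewise for $\sy$.

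For (ii), it suffices to treat eigenvalues in the self-adjoint case, since $Y^*Y\approx\sy^*\sy$. By the min-max principle we may assume $Y=\Re Q(a)$ and $\sy=\Re\sq(a)$. These are uniformly bounded, and Lemma \ref{Q} gives $\lambda^{-d}\tr Y^k\to\int\tr\sy^k\,d\sm$ for all $k\ge2$. By the Weierstrass theorem, $\lambda^{-d}\tr f(Y)\to\int\tr f(\sy)\,d\sm$ for every continuous $f$ vanishing near $0$. This implies (ii).
\end{proof}

Call $a\in C_c^\infty(\G)$ \emph{non-radial} if $\ell\ne0$ on its support. The set $\{\ell=0\}$ is null in $\Sigma$. So every $\sq(a)$ is a limit of such fields with non-radial $a$, in the norm $(\int\|\cdot\|_2^2\,d\sm)^{1/2}$ and hence in $\|\cdot\|_*$. By Lemma \ref{calc} (ii), non-radial $a_k$ suffice in the definition of $\approx$.

\subsection{The model of the resolvent}

Fix $q$ with $n/2<q<d$. Set $1_{\ge l}=\sum_{j\ge l}1_j$ and $\lambda_j=2^{2\kappa j}$.

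\begin{lem}\label{apriori}
We have
\[
\|1_{\ge l'}R_\pm1_{\ge l}\|\le C2^{-\kappa(l+l')},\qquad\|R_\pm-1_{\ge l}R_\pm1_{\ge l}\|_q^q\le C\lambda_l^{d-q}.
\]
In particular $\sn(1/\lambda,R_\pm)\le C\lambda^d$, and $\lambda R_\pm$ is tame.
\end{lem}

\begin{proof}
The first bound follows from the boundedness of $R_\pm:\B\to\B^*$. Let $f\in C_c^\infty(\R^n\setminus0)$ equal $1$ for $1\le|y|\le2$, and scale with $L=2^j$, $\lambda=\lambda_j$. The first bound and \eqref{comm} give
\begin{equation}\label{loc}
\|(\tilde P/h+i)f(y)\,\lambda R_\pm1_{\ge j}\|\le C.
\end{equation}
By \eqref{Sq}, $\|1_jR_\pm1_{\ge j}\|_q\le C\lambda_j^{d/q-1}$ for large $j$. For the remaining $j$, this holds by local $H^2$-regularity. Now
\[
R_\pm-1_{\ge l}R_\pm1_{\ge l}=\sum_{j<l}\big(1_jR_\pm1_{\ge j}+(1_jR_\mp1_{\ge j+1})^*\big),
\]
and we sum a geometric series. For the last assertion, take $\lambda_l$ comparable to a large multiple of $\lambda$.
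\end{proof}

\begin{prop}\label{model}
$\lambda R_\pm\approx\sr_\pm$.
\end{prop}

\begin{proof}
\emph{Step 1: $\lambda R_+Q(a)\approx\sr_+\sq(a)$.} By tameness we may assume that $a$ is non-radial. Write $\Phi_tw=(y(t),\eta(t))$. Take $M$ so large that $|y(t)|<M$ on $\supp a$, and set
\[
a_M(t,w)=i\chi(|y(t)|/M)\int_{-\infty}^ta(t',w)\,dt'.
\]
Then $a_M\in C_c^\infty(\G)$, and $\|\sq(a_M)-\sr_+\sq(a)\|_*\to0$ as $M\to\infty$. We have $D_ta_M=a+a'_M$, where $a_M'$ contains the derivative of the cut-off. By \eqref{Dt},
\[
\lambda R_+Q(a)=Q(a_M)-\lambda R_+Q(a'_M)+O(h^\infty).
\]
It remains to show that $\|\lambda R_+Q(a_M')\|_*\to0$.

We have $|a_M'|\le CM^{\alpha-1}$ and $\int|a_M'|\,dt\le C$, and $w$ stays in a fixed compact set. So Lemma \ref{Q} gives
\[
\lim_{\lambda\to\infty}\lambda^{-d}\|Q(a_M')\|_2^2\le CM^{\alpha-1}.
\]
On $\supp a_M'$ we have $|y(t)|\ge M$, while $|y|<M$ at an earlier time. Thus $y(t)\cdot\eta(t)\ge0$ by \eqref{convex}. Hence the function
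\[
p_1=|y|^{-2}y\cdot\eta+|y|^{\alpha-1}
\]
is at least $M^{\alpha-1}$ at these points $\Phi_tw$. Take $c\in C_c^\infty(T^*(\R^n\setminus0);[0,1])$ equal to $1$ near them and supported in $\{p_1\ge M^{\alpha-1}/2\}$. Then $Q(a_M')=\Op_h(c)Q(a_M')+O(h^\infty)$.

The operator $P_1=-i\lambda^{-1}\jap x^{-1}\hat x\cdot\nabla_-$ is a semiclassical differential operator whose symbol tends to $p_1$ in $C^\infty$ for $y\neq0$. By \eqref{r3}, $\|P_1\lambda R_-\|\le C$. Dividing symbols, we write $\Op_h(c)=\Op_h(c')P_1+O(h)$ with $\limsup\|\Op_h(c')\|\le2M^{1-\alpha}$. Since $\lambda h\to0$, taking adjoints gives
\[
\limsup_{\lambda\to\infty}\|\lambda R_+\Op_h(c)\|\le CM^{1-\alpha},
\]
with $C$ independent of $M$. Therefore $\bar\sn(s,\lambda R_+Q(a'_M))\le Cs^{-2}M^{1-\alpha}$, as required.

\emph{Step 2: an approximate identity.} Let $\delta>0$ be small, and choose $l$ with $\delta L\le2^l<2\delta L$. Let $f\in C_c^\infty(\R^n\setminus0;[0,1])$ equal $1$ for $\delta\le|y|\le\delta^{-2}$, and set $Y=f\lambda R_-1_{\ge l}$. By Lemma \ref{apriori}, $\lambda R_--Y$ is the sum of an operator of norm $O(\delta^\kappa)$ and an operator with $\|\cdot\|_q^q\le C\delta^{2\kappa(d-q)}\lambda^d$. So $\|\lambda R_--Y\|_*\to0$ as $\delta\to0$.

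As in \eqref{loc}, $\|(\tilde P/h+i)Y\|\le C_\delta$. Let $c\in C_c^\infty(T^*(\R^n\setminus0);[0,1])$ equal $1$ near $\Sigma\cap\{y\in\supp f\}$. By ellipticity, $(1-\Op_h(c))Y=O(h)$. Take $0\le\vartheta\in C_c^\infty(\R)$ with integral $1$, and set $a(t,w)=N\vartheta(Nt)c(w)$ with $N$ large. Then $Q(a)=\hat\vartheta(\tilde P/Nh)\Op_h(c)$ with $\hat\vartheta(0)=1$, and so
\[
\|(1-Q(a))Y\|\le C_\delta/N+O(h),\qquad\|Q(a)\|\le1+o(1).
\]
Letting $\delta\to0$, and $N\to\infty$ sufficiently fast, we obtain $a_k$ with
\[
\|(1-Q(a_k))\lambda R_-\|_*\to0.
\]
On each trajectory, the $\sq(a_k)$ are contractions tending strongly to $1$, and $\sr_-$ is compact. Hence $\|(1-\sq(a_k))\sr_-\|_*\to0$ by dominated convergence. We conclude by taking adjoints and applying Step 1 to $a_k^*$.
\end{proof}

Let $\Pi$ be the orthogonal projection onto $\N_0$. Since $R_+Pu=u$ on $D_{\min}$, the range of $P_{\min}$ is closed, and it equals $\N_0^\perp$.

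\begin{prop}\label{proj}
If $Y\approx\sy$, then $\Pi Y\approx\pr\sy$ and $Y\Pi\approx\sy\pr$.
\end{prop}

\begin{proof}
It suffices to prove the first relation for $Y=Q(a)$ with $a$ non-radial. We regard $T=T_1\ell^{-2\sigma}$ as a smooth function on $\{\ell\ne0\}$. By Proposition \ref{model},
\[
Y_1:=\lambda(\Im R_+)Q(2a/T)\approx\pr\sq(a).
\]
We have $\Pi Y_1=Y_1$, since $P\Im R_+=0$. So it remains to show that $\|\Pi Y_2\|_*=0$, where $Y_2=Y-Y_1\approx(1-\pr)\sq(a)$.

Consider the Hilbert space of fields with the norm $(\int\|\cdot\|_2^2\,d\sm)^{1/2}$. If a field $\sy'$ is orthogonal to all $\sq(D_ta')$, then its kernel is independent of the first variable, so that $\sy'=\pr\sy'$. Hence $(1-\pr)\sq(a)$ is a limit of fields $\sq(D_ta'_k)$. By Lemma \ref{calc} (ii), $\|Y_2-Q(D_ta_k')\|_*\to0$. On the other hand, $\Pi Q(D_ta'_k)=O(h^\infty)$ by \eqref{Dt}.
\end{proof}

\subsection{End of the proof}

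\begin{proof}[Proof of Theorem \ref{thm4} (i), (ii)]
We have $N_{|P_{\min}|}(\lambda)=\sn(1,\lambda R_+(1-\Pi))$ and $P_I^{-1}=K$. By Propositions \ref{model} and \ref{proj},
\[
\lambda R_+(1-\Pi)\approx\sr_+(1-\pr),\qquad\pm\lambda K\approx\pm\sk.
\]
By \eqref{tail}, $\bar\sn(s,\sr_+(1-\pr))=\sum_{j\ge1}\sm\{T>\pi js\}=c_*s^{-d}$. For the eigenvalues of $\pm\sk$ above $s$, only odd $j$ occur, which gives $(1-2^{-d})c_*s^{-d}$. Both functions are continuous in $s$, so Lemma \ref{calc} (ii) gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4} (iii)]
The min-max principle for the form $\|Pu\|^2$ gives $N_H\ge N_{|P_{\min}|}$, and hence the first bound.

\emph{The second bound.} We may assume $\bar c=\limsup\lambda^{-d}N_H(\lambda)<\infty$. Let $G$ be the inverse of $H$ on $(\ker H)^\perp$, extended by zero, and set $B=G-K$. The singular values of $B$ satisfy $s_j(B)\le Cj^{-1/d}$. For $u\in D_{\min}$ we have $BPu\in\ker H$. Hence $B-\Pi B\Pi$ has finite rank.

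Let $F\not\equiv0$ be an even convex $C^1$ function which vanishes near $0$ and has bounded derivative. Let $(u_j)$ be an orthonormal eigenbasis of $K$. By Jensen's inequality and convexity,
\begin{equation}\label{klein}
\tr F(\lambda G)\ge\sum_jF\big(\lambda(u_j,Gu_j)\big)\ge\tr F(\lambda K)+\lambda\tr\big(F'(\lambda K)B\big).
\end{equation}
The reflection of $(t_-,t_+)$ fixes the constants and takes $\sk$ to $-\sk$. Since $F'$ is odd, it follows that $\pr F'(\sk)\pr=0$. Thus $Y=\Pi F'(\lambda K)\Pi$ has $\|Y\|_*=0$. Moreover, $Y$ is uniformly bounded and has rank $O(\lambda^d)$. For every $\e>0$ and large $\lambda$, we get
\[
|\tr(YB)|\le\sum_js_j(Y)s_j(B)\le C\sum_{j\le\e\lambda^d}j^{-1/d}+C\e\sum_{j\le C\lambda^d}j^{-1/d}.
\]
So the last term of \eqref{klein} is $\lambda\tr(YB)+O(\lambda)=o(\lambda^d)$. Since $\tr F(\lambda G)=\int_0^\infty F'(s)\,\sn(s/\lambda,G)\,ds$, Fatou's lemma and (ii) give
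\[
\bar c\int_0^\infty F'(s)s^{-d}ds\ge2(1-2^{-d})c_*\int_0^\infty F'(s)s^{-d}ds.
\]
This is the second bound, and $P_I$ attains it by (ii).

\emph{Sharpness of the first bound.} Set $f(T)=\max(0,-\sin T)$ for $T\ge0$ and $f(T)=0$ for $T<0$. The operator $B_{M,\lambda}=M\lambda^{-1}f(2\lambda\Im R_+)$ is self-adjoint, has finite rank and norm at most $M/\lambda$, and vanishes on $\N_0^\perp$. By Lemma \ref{calc},
\[
\lambda(K+B_{M,\lambda})\approx\sk_M:=\sk+Mf(T)\pr.
\]
Let $T\notin\pi\mathbb N$. If $\lfloor T/\pi\rfloor$ is even, then $\sk_M=\sk$. If it is odd, then one eigenvalue of $\sk_M$ tends to infinity as $M\to\infty$. The others tend to those of the compression of $\sk$ to $\ker\pr$, which are $T/(j\pi)$ with $j\ne0$ even. In both cases $\sn(1-2/M,\sk_M)\to\lfloor T/\pi\rfloor$. Since $\sk_M-\sk$ has rank at most one and vanishes for $T\le\pi$, dominated convergence gives
\[
\bar\sn(1-2/M,\sk_M)\to\int\lfloor T/\pi\rfloor\,d\sm=c_*.
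\]
Now choose $\lambda_{(M)}$, $M\ge3$, increasing so fast that $B_M=B_{M,\lambda_{(M)}}$ satisfy
\begin{gather*}
\sn\big(1-\tfrac1M,\lambda_{(M)}(K+B_M)\big)\le(c_*+o(1))\lambda_{(M)}^d,\\
\sum_{M'<M}\operatorname{rank}B_{M'}=o(\lambda_{(M)}^d),\qquad\lambda_{(M)}\sum_{M'>M}\|B_{M'}\|\le\frac1M.
\end{gather*}
The operator $G=K+\sum_MB_M$ is compact and self-adjoint, and $GPu=u$ for $u\in D_{\min}$. So $G$ has dense range, and $H=G^{-1}$ is a self-adjoint extension of $P_{\min}$. By the Ky Fan inequality, $N_H(\lambda_{(M)})\le(c_*+o(1))\lambda_{(M)}^d$.
\end{proof}

\appendix
\section{Semiclassical tools}\label{app}

Given a compact annulus in $\R^n\setminus0$, take $f\in C_c^\infty(\R^n\setminus0;\R)$ equal to $1$ near it. Take a smooth real radial function $\tilde W$ which equals $|y|^{2\alpha}$ near $\supp f$, equals $-1$ near infinity, and has $0$ as a regular value. Set
\[
\tilde P=-h^2\Delta-\tilde W+f(P_h+h^2\Delta+|y|^{2\alpha})f.
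\]
For small $h$, this operator is elliptic and self-adjoint on $H^2(\R^n)$, and it equals $P_h$ near the annulus. Its coefficients converge uniformly, with all derivatives, to those of $\tilde p=|\eta|^2-\tilde W$. For some $E_0>0$, the set $\{|\tilde p|\le2E_0\}$ is compact and contains no critical point of $\tilde p$.

We quote Egorov's theorem, the trace formula for small times and the resulting eigenvalue bound; see \cite[Chapters 10 and 11]{DS} and \cite[Chapter 11]{Z}. Each remainder in these results is controlled by finitely many symbol seminorms and a lower bound for the gradient of the symbol near the energy surface. They therefore hold uniformly for the symbols of $\tilde P$. Replacing these symbols by their limit $\tilde p$ in the leading terms produces the errors $o(1)$ below.

\begin{lem}\label{sc}
Let $c\in C_c^\infty(\R^{2n})$, and let $\Op_h$ be the semiclassical Weyl quantization.
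\begin{itemize}
\item[(i)] For bounded $t$, $e^{it\tilde P/h}\Op_h(c)e^{-it\tilde P/h}=\Op_h(c_{t,h})+O(h^\infty)$ between any Sobolev spaces. Here $c_{t,h}\to c\circ\exp tH_{\tilde p}$ in $C_c^\infty$, and for small $h$ the support of $c_{t,h}$ lies in any given neighborhood of the support of the limit.
\item[(ii)] If $\vartheta\in C_c^\infty(\R)$ is supported sufficiently near $0$, then
\[
\tr\int\vartheta(t)e^{-it\tilde P/h}\Op_h(c)\,dt=(2\pi h)^{1-n}\Big(\vartheta(0)\int c\,\delta(\tilde p)\,dy\,d\eta+o(1)\Big).
\]
\item[(iii)] The spectrum of $\tilde P$ in $[E,E+h]$ consists of $O(h^{1-n})$ eigenvalues, uniformly for $|E|\le E_0$.
\end{itemize}
\end{lem}

\begin{lem}
Let $n\ge2$, $q>n/2$ and $f_1\in C_c^\infty(\R^n)$, and let $Y$ be of trace class. Then
\begin{align}
\|f_1(\tilde P/h+i)^{-1}\|_q^q&\le Ch^{1-n},\label{Sq}\\
\|(\tilde P/h+i)^{-2}Y\|_1&\le Ch^{1-n}\|Y\|+Ch^2\|Y\|_1.\label{S1}
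\end{align}
\end{lem}

\begin{proof}
Split the spectrum of $\tilde P$ at $\pm E_0$. On the inner part, Lemma \ref{sc} (iii) gives $\|(\tilde P/h+i)^{-1}\|_{q'}^{q'}\le Ch^{1-n}$ for every $q'>1$. We use this with $q'=q$ and $q'=2$. On the outer part, $(\tilde P/h+i)^{-1}$ is $h(\tilde P+i)^{-1}$ times a uniformly bounded operator. This proves \eqref{S1}. By ellipticity and Weyl's law on a cube, $\|f_1(\tilde P+i)^{-1}\|_q^q\le Ch^{-n}$. Since $q>1$, \eqref{Sq} follows.
\end{proof}

\end{document}
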